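# Counting the transmission states of nonlinear double-barrier structures and superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of stationary states that a layered structure with attractive cubic nonlinearity supports at large incident amplitude $A$. The linear potential may include bias and disorder. Except at a discrete set of energies, we prove that this number is asymptotic to $CA^\nu$, with explicit $C$ and $\nu$, and we find the limiting distribution of the transmission coefficient over the states. For a double barrier, $\nu=1$ if the well is nonlinear, $\nu=2$ if the barriers are, and $\nu=3$ if both are, with unequal couplings. For $m=1,2,\dots$ separated nonlinear layers, $\nu=1,2,4,6,10,14,\dots$ grows exponentially with $m$. For even $m\ge4$ the transmission distribution depends on $m$ alone, and it concentrates at $3/4$ as $m$ grows. Repulsive barriers can produce infinitely many states at finite input.

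## I. Introduction

A linear tunneling structure has one transmission coefficient at each energy. With nonlinearity, a single incident wave can sustain several stationary states. Such multistability is well established for films and superlattices [1–3] and for condensates crossing multiple barriers [4,5]. It makes the problem at fixed input very different from the problem at fixed output, which is an initial value problem [6].

Diez, Sánchez and Domínguez-Adame [7] introduced a biased double-barrier structure (DBS) with cubic terms in the barriers and in the well. Their numerical results showed that transport depends strongly on which component is nonlinear, and they asked about longer, imperfect structures. Their normalization of the phase gradient fixes the transmitted current, so their single-valued curves describe fixed output. The states that coexist at a given input were left undetermined.

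Two later lines of work come closest to counting such states. Spivak and Zyuzin [8] estimated the number of solutions in a diffusive medium by the volume of a region of mode amplitudes, using a statistical argument. For real boundary value problems with separated nonlinear intervals, López-Gómez, Muñoz-Hernández and Zanolin [9] extended work of Moore and Nehari. They followed arcs of initial data to construct solutions with prescribed numbers of nodes in each interval. Exact elliptic solutions and canonical perturbation theory are also available for nonlinear networks [10]. We know of no earlier sharp asymptotic count for the layered scattering problem, nor of a limit law for the transmission over its states.

Here we obtain both for any finite stack of attractive and linear layers, away from a discrete set of energies. The count is a volume, as in Ref. [8], and the states are found by following arcs, as in Ref. [9]. The main additional step is a uniform bound which shows that degenerate arcs cannot hide a significant number of states.

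Section II contains the model, the theorem and its proof. Section III treats the three devices of Ref. [7] and then superlattices. Section IV discusses the scope of the results, and the Appendix deals with repulsive barriers.

## II. Model

### A. Physical setting and definitions

We consider

$$\psi''=[W(z)-g(z)|\psi|^2]\psi,\qquad 0<z<L. \tag{1}$$

Here $W$, the linear potential minus the energy $E$, is any real function of bounded variation. The coupling $g\ge0$ is a step function, not identically zero. A *state* with incident amplitude $A>0$ is a $C^1$ solution matched to

$$\psi=Ae^{ik_0z}+A_re^{-ik_0z}\ \ (z<0),\qquad \psi=A_te^{ik_Lz}\ \ (z>L),$$

with $k_0,k_L>0$. The incident current is $\lambda^2=k_0A^2$, and the transmission coefficient is $\tau=k_L|A_t|^2/\lambda^2$. We write $N(A)$ for the number of states.

The DBS of Ref. [7] has two barriers of width $b$ and a well of width $d$, with characteristic functions $\chi_b$ and $\chi_w$. It corresponds to

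$$W=V_0\chi_b-eFz-E,\qquad g=-V_0(\tilde\alpha\chi_b+\tilde\beta\chi_w),$$

with $k_0^2=E$, $k_L^2=E+eFL$ and $\tilde\alpha,\tilde\beta\le0$. We put $\alpha=\tilde\alpha A^2$ and $\beta=\tilde\beta A^2$.

As in Refs. [6,7], we integrate from the output side. Set $x=L-z$ and $u(x)=\overline{\psi(L-x)}$, and define

$$\rho=|u|^2,\qquad \sigma+iJ=\bar uu',\qquad \kappa=|u'|^2 .$$

The current $J$ is constant, and

$$\rho'=2\sigma,\quad \sigma'=\kappa+(W-g\rho)\rho,\quad \kappa'=2(W-g\rho)\sigma,\quad \rho\kappa-\sigma^2=J^2. \tag{2}$$

Solutions exist throughout the structure, by Gronwall's inequality for $\kappa+\rho+g\rho^2/2$ on each step.

A *layer* is a maximal interval on which $g$ is a positive constant. We number the layers $[x_j^-,x_j^+]$, $j=1,\dots,m$, by increasing $x$, and call $x_j^-$ the entrance and $x_j^+$ the exit. Their widths are $\ell_j$ and their couplings $g_j$.

Consecutive layers either touch, in which case $g_j\ne g_{j+1}$, or are separated by a linear *spacer*. Let $S$ be the real unimodular matrix that carries $(u,u')$ across the spacer following layer $j$. We assume

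$$\Lambda_j:=|S_{12}|\neq0. \tag{3}$$

This excludes only the energies that are Dirichlet eigenvalues of a spacer.

The outer linear regions enter through two complex numbers. The outgoing condition gives $u'=\mu_ou$ at $x_1^-$. Let $f$ solve the linear equation on $[x_m^+,L]$ with $f(L)=1$ and $f'(L)=-ik_0$, and put $\mu_i=-f'/f$ at $x_m^+$. Current conservation gives

$$\eta_o:=\operatorname{Im}\mu_o>0,\qquad \eta_i:=\operatorname{Im}\mu_i=k_0/|f(x_m^+)|^2>0.$$

If the layers reach the contacts, then $\eta_o=k_L$ and $\eta_i=k_0$.

Up to a phase, an outgoing solution is fixed by $s=|u(x_1^-)|$, and $J=\eta_os^2$. Since the Wronskian of $f$ and $u$ is constant, the incident current is

$$I(s)=\frac{|u'+\mu_iu|^2}{4\eta_i}=\frac{(\sigma+\rho\operatorname{Re}\mu_i)^2+(\eta_i\rho+J)^2}{4\eta_i\rho}\quad\text{at }x_m^+. \tag{4}$$

The states correspond one to one to the positive roots of $I(s)=\lambda^2$.

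### B. Analytical results

Let $n_j^-$ and $n_j^+$ be the numbers of spacers before and after layer $j$, and set

$$w_j=2^{\min(n_j^-,n_j^+)},\qquad \nu=\sum_{j=1}^m w_j .$$

We describe a state by its layer amplitudes

$$B_j=(\rho^2+2\kappa/g_j)^{1/4}\big|_{x_j^-},\qquad y_j=B_j/\lambda^{w_j}.$$

Let $\Omega\subset(0,\infty)^m$ be defined by

$$\eta_oy_1^2+(\sqrt{\eta_i}\,y_m-1)^2<1 \tag{5}$$

and the following condition for each $j<m$.

| Junction of layers $j$ and $j+1$ | Condition |
|---|---|
| (a) touching | $y_{j+1}/y_j$ strictly between $1$ and $(g_j/g_{j+1})^{1/4}$ |
| (b) spacer, $w_{j+1}=2w_j$ | $y_{j+1}<\Lambda_j\sqrt{g_j/2}\;y_j^2$ |
| (c) spacer, $w_j=2w_{j+1}$ | $y_j<\Lambda_j\sqrt{g_{j+1}/2}\;y_{j+1}^2$ |
| (d) spacer, $w_j=w_{j+1}=1$ | $y_jy_{j+1}>\Lambda_j\eta_oy_1^2$ |
| (e) spacer, $w_j=w_{j+1}>1$ | none |

The set $\Omega$ is open and bounded. To see that it is nonempty, first fix admissible ratios within each group of touching layers. If there is no spacer, shrink all the $y_j$ by a common factor. Otherwise take $y_m=\eta_i^{-1/2}$, take $y_1$ small, and make the interior groups successively smaller toward the middle.

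Let $K=1.854\ldots$ be the complete elliptic integral of the first kind with modulus $1/\sqrt2$.

**Theorem.** *Assume (3). For every continuous function $\Phi$ on $\mathbb R^m$,*

$$\lim_{A\to\infty}\lambda^{-\nu}\sum_{\rm states}\Phi(y)=\prod_{j=1}^m\frac{\ell_j\sqrt{g_j}}{K}\int_\Omega\Phi(y)\,dy. \tag{6}$$

*In particular,*

$$N(A)\sim|\Omega|\,k_0^{\nu/2}\prod_{j=1}^m\frac{\ell_j\sqrt{g_j}}{K}\;A^\nu. \tag{7}$$

*The distribution of $\tau$ over the states converges to that of $\eta_oy_1^2$, with $y$ uniform in $\Omega$.*

The next three subsections give the proof. Constants may depend on the structure and the energy, but not on $\lambda$.

### C. Crossing one layer

Fix a layer and drop its index. For large real $n$, put

$$t=n\sqrt g\,(x-x^-),\qquad X=(r,p,q)=\Big(\frac\rho{n^2},\frac\sigma{\sqrt g\,n^3},\frac\kappa{gn^4}\Big).$$

Equation (2) becomes

$$\dot X=(2p,\ q-r^2,\ -2rp)+\frac{W}{gn^2}(0,r,2p). \tag{8}$$

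The unperturbed system, with $W=0$, conserves

$$h=r^2+2q,\qquad c=rq-p^2 .$$

The quantity $c=J^2/(gn^6)$ is conserved by the full system too. At the entrance, $h=(B/n)^4$.

Physical data with $h=1$ lie in the compact set $Q=\{h=1,\ r\ge0,\ c\ge0\}$. The unperturbed motion obeys $\dot r^2=-2(r^3-hr+2c)$. Thus $Q$ consists of periodic orbits around the center

$$X_c=(r_c,0,1/3),\qquad r_c=3^{-1/2}.$$

Its outermost orbit, $c=0$, is

$$(\operatorname{cn}^2t,\ \operatorname{cn}t\operatorname{cn}'t,\ \operatorname{cn}'^2t),\qquad \operatorname{cn}'^2t=\tfrac12(1-\operatorname{cn}^4t), \tag{9}$$

with modulus $1/\sqrt2$ and period $2K$.

**Lemma 1.** *The inverse period $\omega(h,c)$ is analytic near $Q$, including the center. It satisfies $\omega(h,0)=h^{1/4}/2K$, and $\partial_h\omega>0$ on $Q$.*

*Proof.* Write the roots of $r^3-hr+2c$ as $r_1\ge r_2>-r_0$, and set $P_i=\sqrt{r_i+r_0}$ for $i=1,2$. Substitute $r=r_1\cos^2\phi+r_2\sin^2\phi$ in the period integral. Gauss's formula for the arithmetic-geometric mean gives

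$$\sqrt2\,\pi\omega=\operatorname{AGM}(P_1,P_2)=\operatorname{AGM}\Big(\frac{P_1+P_2}2,\sqrt{P_1P_2}\Big).$$

The relations between roots and coefficients give

$$h=r_0^2-\frac{2c}{r_0},\qquad P_1^2+P_2^2=3r_0,\qquad P_1^2P_2^2=2r_0^2+\frac{2c}{r_0}.$$

The root $-r_0$ is simple, so $\omega$ is analytic. On $Q$ we have $0\le2c<r_0^3$. Hence $r_0$, $P_1P_2$ and $P_1+P_2$ all have positive $h$-derivatives at fixed $c$. The AGM has positive partial derivatives, so $\partial_h\omega>0$. The value at $c=0$ follows from (9) by scaling. ∎

Let $R_\theta X$ denote the unperturbed flow for time $\theta/\omega(X)$. It is holomorphic for $X$ in a complex neighborhood of $Q$ and $\theta$ in a strip about the real axis. By analytic continuation it has period one in $\theta$. Its derivatives and $(D_XR_\theta)^{-1}$ are therefore bounded on a slightly smaller domain. We need the following complex form of the standard averaging estimate.

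**Lemma 2.** *There is $\delta>0$ with the following property. Let the complex entrance data $X$ lie within $\delta$ of $Q$, and let $\Theta=n\ell\sqrt g\,\omega(X)$ satisfy $|\operatorname{Im}\Theta|<\delta$. For large $n$, the solution of (8) crosses the layer, and uniformly*

$$X_{\rm exit}=R_\Theta X+O(1/n). \tag{10}$$

*Proof.* Write the solution as $R_{\theta(t)}Z(t)$, with $\dot\theta=\omega(Z)$ and $\theta(0)=0$. While $(\theta,Z)$ stays in the above domain, (8) gives $\dot Z=O(n^{-2})$. The crossing time is $O(n)$, so $Z$ changes by $O(1/n)$.

Moreover, $\dot h=2W\dot r/(gn^2)$. Since $W$ has bounded variation, integration by parts shows that $h$ changes by $O(n^{-2})$. As $c$ is constant, $\theta(t)=t\omega(X)+O(1/n)$. For small $\delta$, these estimates keep $(\theta,Z)$ inside the domain up to the exit, and they give (10). ∎

### D. A uniform bound on the number of states

**Proposition 1.** *For large $\lambda$, every state satisfies $B_j\le C\lambda^{w_j}$. Each unit cube of $\mathbb R^m$ contains the vectors $(B_1,\dots,B_m)$ of at most $C$ states.*

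*Proof.* Since $I$ is bounded on bounded intervals, all roots $s$ tend to infinity with $\lambda$. The inequality $J^2\le\rho\kappa$ gives

$$s^2\le CB_j^3, \tag{11}$$

so every $B_j$ tends to infinity as well.

Equation (4) gives $J\le I$, and $\rho+\kappa\le CI$ at $x_m^+$. By Lemma 2, the amplitude changes by a factor $1+o(1)$ across a layer. Hence $B_1,B_m\le C\lambda$. Touching layers have comparable amplitudes. Across a spacer, the boundedness of $S^{\pm1}$ gives $B_{j+1}\le CB_j^2$ and $B_j\le CB_{j+1}^2$. Iteration from both ends proves the first assertion.

Suppose that the second assertion fails. Along some sequence $\lambda\to\infty$, there are then unit cubes containing unboundedly many states. We freely pass to subsequences and discard states, provided that the number retained tends to infinity. We shall rescale $s$ repeatedly, in the spirit of Yomdin's reparametrization method [11].

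*Charts and scales.* A *chart* is a real affine coordinate $\xi$ for $s$, depending on $\lambda$, in which the retained states tend uniformly to $0$. It ranges over a fixed small complex disc. Consider a sequence of holomorphic functions $f$ on this disc, real on the real axis. We say that $f$ *has scale* $M>0$, where $M$ may depend on $\lambda$, if $(f-f(0))/M$ converges uniformly to a nonconstant function. This has two consequences.

(i) Near $0$, the function $f$ has boundedly many intervals of strict monotonicity.

(ii) Let $\xi_0\to0$ be real and let $0<\varrho\to0$. After division by suitable positive numbers, a subsequence of $f(\xi_0+\varrho\zeta)-f(\xi_0)$ converges locally uniformly on $\mathbb C$ to a nonconstant real polynomial in $\zeta$.

Indeed, Hurwitz's theorem gives $f'=MU(\xi)\prod_i(\xi-\xi_i)$, with a fixed number of factors and with $U$ converging to a function that does not vanish near $0$. This proves (i). For (ii), divide each factor by $\max(|\xi_0-\xi_i|,\varrho)$. Along a subsequence, each tends to a nonzero polynomial of degree at most one. Integration gives (ii).

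We prove the following statement by induction on $j$.

> $(E_j)$ There is a chart on which $s$ varies by $O(1)$, a number $n=B_j+O(1)$ for the retained states, and $\varepsilon\in[n^{-1/2},1]$ with these properties. The rescaled exit data of layer $j$ are bounded and holomorphic, $h=1+O(1/n)$, and each of $r,p,q,r^2,q^2$ has scale $\varepsilon$.

*Step 1: the entrance of a layer.* We first construct a real affine coordinate $\zeta$, bounded on the retained states, in which $s$ varies by $O(1)$ on compact sets. The point $\zeta=0$ will be a retained state, $n$ will be its amplitude in this layer, and the entrance data will satisfy

$$n(h-1)\to\Pi(\zeta),\qquad X\to X_*\in Q,\qquad c-c(0)=O(n^{-3/2}) \tag{12}$$

locally uniformly on $\mathbb C$. Here $\Pi$ is a nonconstant real polynomial and $X_*$ is constant. The last estimate follows from (11), because $c=\eta_o^2s^4/(gn^6)$ varies by $O(s^3/n^6)$.

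For the first layer, take $\zeta=s-s_0$, with $s_0$ a retained root. Since $B_1^4=s^4+2|\mu_o|^2s^2/g_1$, we obtain (12) with $\Pi=4\zeta$ and $X_*=(1,0,0)$.

Now assume $(E_j)$. For touching layers and for a spacer we have, respectively,

$$g_{j+1}B_{j+1}^4=n^4[g_jh+(g_{j+1}-g_j)r^2], \tag{13}$$

$$B_{j+1}^4=n^8[\Lambda_j^4g_j^2q^2+O(1/n)]. \tag{14}$$

Thus $B_{j+1}^4$ has scale $\varepsilon n^4$ or $\varepsilon n^8$. In both cases this is much larger than $B_{j+1}^3$, which is $O(n^3)$ or $O(n^6)$. The entrance values of $\rho$ and $\sigma$ also have scales. Each is a fixed nonzero linear combination of $n^2r$, $n^3p$ and $n^4q$, whose highest term dominates because $n\varepsilon\to\infty$.

By (i), we may keep only states in one monotonicity interval of $B_{j+1}^4$. Let $\xi_0$ be the leftmost, and redefine $n=B_{j+1}(\xi_0)$. Let $\varrho$ be the least positive number with

$$|B_{j+1}^4(\xi_0+\varrho)-n^4|=5n^3 .$$

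The comparison of scales shows that $\varrho\to0$. Put $\xi=\xi_0+\varrho\zeta$. The retained states have $|B_{j+1}-n|\le1$, so by monotonicity they lie in $0\le\zeta\le1$. Property (ii) gives the first limit in (12).

By (ii), the normalized increments of the new entrance variables $r$ and $p$ also tend to nonconstant polynomials. On any real compact interval, the data are physical and $h\to1$, so $|r|,|p|\le1+o(1)$. A nonconstant polynomial is unbounded on the real line. The normalizing factors must therefore tend to zero, which gives the second limit in (12).

*Step 2: the exit of that layer.* By (12) and Lemma 1, after subtraction of an integer,

$$\Theta\to\phi(\zeta)=\theta_0+\ell\sqrt g\,\partial_h\omega(X_*)\,\Pi(\zeta).$$

This is a nonconstant real polynomial. Choose a real point to which unboundedly many retained states converge, and center the new chart there. Lemma 2 applies on a small fixed disc about this point.

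If $X_*\ne X_c$, the exit data tend to $R_{\phi(\zeta)}X_*$. All three components and their squares are nonconstant, so the induction statement holds with $\varepsilon=1$.

If $X_*=X_c$, which cannot happen in the first layer, we use the identity

$$G:=p^2+\tfrac12(r-r_c)^2(r+2r_c)=r_c^3-c+\tfrac12r(h-1).$$

At the entrance, (12) gives

$$G(\zeta)=G(0)+\frac{r_c\Pi(\zeta)+o(1)}{2n}.$$

Take $\varepsilon^2=\max(G(0),1/n)$, which tends to zero. Along a subsequence, $G/\varepsilon^2$ tends to a nonzero polynomial. Hence $(r-r_c,p)/\varepsilon$ is bounded on real compact sets. By (ii), it converges locally uniformly on $\mathbb C$ to a pair of real polynomials, not both zero.

The flow linearized at the center is a harmonic oscillator. By (10), the exit values of $(r-r_c)/\varepsilon$ and $p/\varepsilon$ therefore each tend to a function

$$\Pi_1(\zeta)\cos2\pi\phi(\zeta)+\Pi_2(\zeta)\sin2\pi\phi(\zeta),$$

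with polynomials $\Pi_1,\Pi_2$ not both zero. This entire function is nonconstant. If it equaled a constant $a$, then $\Pi_1$ would take both values $a$ and $-a$ infinitely often, forcing $\Pi_1=0$ and then $\Pi_2=0$.

Thus $r$ and $p$ have scale $\varepsilon$. So do $r^2$, $q$ and $q^2$, because $q=(1-r^2)/2+O(1/n)$ and the limits of $r$ and $q$ are nonzero. This completes the induction.

*Step 3: the contradiction.* By $(E_m)$ and (11), the function

$$4\eta_iI=\kappa+2\sigma\operatorname{Re}\mu_i+|\mu_i|^2\rho+2\eta_iJ=g_mn^4[q+O(1/n)]$$

has scale $\varepsilon n^4$. By (i), it takes any value only boundedly many times near $0$. But $I=\lambda^2$ at every retained state. ∎

### E. The exact count

**Proposition 2.** *Let $D=\prod_jD_j\subset(0,\infty)^m$ be a compact box on which none of the inequalities defining $\Omega$ becomes an equality. If $D\not\subset\Omega$, no state has $y\in D$ for large $\lambda$. If $D\subset\Omega$, the number of such states is*

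$$(1+o(1))\prod_{j=1}^m\frac{\ell_j\sqrt{g_j}}K\,\lambda^{w_j}|D_j|. \tag{15}$$

*Proof.* We construct successive families of intervals of $s$. A *$j$-branch* is an interval that $y_j$ maps bijectively onto $D_j$, and on which $y_i$ is within $o(1)$ of $D_i$ for $i<j$.

We also require a regularity property. Fix any $R>0$. For every $n\in\lambda^{w_j}D_j$, the solution up to $x_j^-$ extends holomorphically to $B_j=n+\zeta$, $|\zeta|\le R$. On this disc, $s$ varies by $O(1)$, while $y_1,\dots,y_j$ and the rescaled entrance data vary by $o(1)$. All estimates are uniform in $n$ and in the branch. The explicit formula for $B_1$ gives exactly one 1-branch.

On a $j$-branch, $J=O(\lambda^2)$ and $n\ge\lambda/C$, so $c=O(n^{-2})$. Lemma 1 gives $\Theta=\ell_j\sqrt{g_j}B_j/2K+o(1)$. By Lemma 2, the exit data are given by (9) up to $o(1)$, with

$$t=t_0+\ell_j\sqrt{g_j}\,\zeta,\qquad t_0\in\mathbb R.$$

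This holds in a complex strip of fixed width, and hence also for derivatives.

The zeros of $\sigma(x_j^+)$ near $\operatorname{cn}t=0$ are therefore simple. They divide the branch into

$$(1+o(1))\frac{\ell_j\sqrt{g_j}}{2K}\lambda^{w_j}|D_j| \tag{16}$$

*periods*, each described by $-K\le t\le K$ up to $o(1)$. Within a period, $y_1,\dots,y_j$ may be treated as constants. We claim that each period contains exactly two $(j+1)$-branches if the $j$th junction condition holds on $D$, and no point with $y_{j+1}\in D_{j+1}$ if it fails.

*Cases (a) and (b).* Equations (13) and (14) give, respectively,

$$g_{j+1}y_{j+1}^4=y_j^4[g_j+(g_{j+1}-g_j)\operatorname{cn}^4t]+o(1),$$

$$y_{j+1}^4=\big[\tfrac12\Lambda_j^2g_jy_j^4(1-\operatorname{cn}^4t)\big]^2+o(1).$$

The function $\operatorname{cn}^4t$ has range $[0,1]$. It takes each interior value twice per period, with nonzero derivative. This gives two arcs precisely under the stated conditions.

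*Cases (c), (d) and (e).* Here $B_{j+1}=O(n)$, so (14) forces $t\to0$. Define

$$v=\frac{S_{11}\rho+S_{12}\sigma}{\sqrt\rho}\quad\text{at }x_j^+ .$$

Since $v/n^2=S_{12}\sqrt{g_j}\operatorname{cn}'t+o(1)$ and $\operatorname{cn}''0=-1$, this is a holomorphic coordinate in a fixed neighborhood of $t=0$. Using $\det S=1$, the data at the next entrance are

$$\rho_+=v^2+\frac{\Lambda_j^2J^2}\rho,\qquad \sigma_+=\frac{S_{22}\rho_+-v\sqrt\rho}{S_{12}},\qquad \kappa_+=\frac{S_{22}^2\rho_+-2S_{22}v\sqrt\rho+\rho}{\Lambda_j^2}.$$

Put $v=\lambda^{w_{j+1}}\xi$. Only bounded $\xi$ matter, because $v^2\le B_{j+1}^2$ on the real axis. For bounded complex $\xi$,

$$\sqrt\rho=\lambda^{w_j}(y_j+o(1)),\qquad J=\lambda^2(\eta_oy_1^2+o(1)).$$

Consequently,

$$y_{j+1}^4+o(1)=\begin{cases}\xi^4+2y_j^2/(g_{j+1}\Lambda_j^2)&\text{in case (c)},\\ (\xi^2+\Lambda_j^2\eta_o^2y_1^4/y_j^2)^2&\text{in case (d)},\\ \xi^4&\text{in case (e)}.\end{cases}$$

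Each value above the minimum is taken twice, with nonzero derivative. This again gives two arcs precisely under the stated conditions.

*Regularity.* In all five cases, the next entrance data, rescaled with $\lambda^{w_{j+1}}$, are bounded holomorphic functions of $t$ or $\xi$. On the two arcs, the derivative of $y_{j+1}$ is bounded away from zero. By the inverse function theorem, a bounded complex change of $B_{j+1}$ changes this coordinate by $O(\lambda^{-w_{j+1}})$. The arcs are therefore $(j+1)$-branches, which proves the claim.

*The input condition.* On a period of an $m$-branch, $I=\lambda^2$ again forces $t\to0$. In the coordinate $\xi=(\sigma+\rho\operatorname{Re}\mu_i)/(\lambda\sqrt\rho)$, Eq. (4) reads

$$4\eta_iI/\lambda^2=\xi^2+(\eta_iy_m+\eta_oy_1^2/y_m)^2+o(1).$$

There are exactly two roots of $I=\lambda^2$ if (5) holds, and none if it fails.

Keeping only complete periods at each stage produces distinct states with $y\in D$. Completing the periods at both ends of each branch captures all such states. Both procedures satisfy (16) and give a factor of two per period. Multiplication yields (15). ∎

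*Proof of the theorem.* Consider the measures $\lambda^{-\nu}\sum_{\rm states}\delta_y$. By Proposition 1, they have bounded mass and a common compact support. A fixed box $D$ corresponds to $(|D|+o(1))\lambda^\nu$ unit cubes in the variables $B_j$. Hence every weak limit has a bounded density.

Proposition 2 identifies this density outside the coordinate hyperplanes and finitely many algebraic hypersurfaces. These sets have zero volume, so (6) follows. Finally, $\tau=\eta_os^2/\lambda^2=\eta_oy_1^2+o(1)$ uniformly over the states. ∎

## III. Results and discussion

Put $T=\sqrt{\eta_o}\,y_1$ and $Y=\sqrt{\eta_i}\,y_m$. In the limit $\tau=T^2$, and (5) is the half-disc

$$T>0,\qquad T^2+(Y-1)^2<1. \tag{17}$$

In polar coordinates $T=R\sin\vartheta$, $Y=R\cos\vartheta$, it is $R<2\cos\vartheta$. Averages below give equal weight to all states and refer to $A\to\infty$.

### A. Nonlinear barriers

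For $\alpha<0$ and $\beta=0$, the well is the only spacer and $\nu=2$. Condition (d) becomes $Y>\gamma T$, with $\gamma=\Lambda_1\sqrt{k_0k_L}$. At zero bias, $\gamma=|\sin(d\sqrt E)|$. Integrating over $0<\vartheta<\varphi:=\operatorname{arccot}\gamma$, we find

$$N\sim\frac{b^2V_0|\alpha|}{K^2}\sqrt{\frac{k_0}{k_L}}\,\Big(\varphi+\frac12\sin2\varphi\Big),$$

$$\langle\tau\rangle=\frac{\frac14\varphi-\frac1{16}\sin4\varphi+\frac1{12}\sin^32\varphi}{\varphi+\frac12\sin2\varphi}.$$

The number of states is thus proportional to the incident intensity. Their transmission distribution is independent of the height, width and coupling of the barriers. As $\gamma\to0$, the density of $\sqrt\tau$ tends to the quarter-circle law $(4/\pi)\sqrt{1-T^2}$, and $\langle\tau\rangle\to1/4$.

Assumption (3) is needed. At zero bias and $d\sqrt E\in\pi\mathbb N$, the well has transfer matrix $\pm1$ and can be deleted. The theorem for a single layer then gives $N\sim2b\sqrt{V_0|\alpha|}/K$, so the exponent drops to one.

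### B. Nonlinear well

For $\alpha=0$ and $\beta<0$, there is one layer, and (5) reduces to $y_1<2\sqrt{\eta_i}/(\eta_i+\eta_o)$. Therefore

$$N\sim\frac{d\sqrt{V_0|\beta|}}K\,\frac{2\sqrt{k_0\eta_i}}{\eta_i+\eta_o}.$$

The variable $\sqrt\tau$ is uniform on $[0,\sqrt{\tau_*}]$, where $\tau_*=4\eta_i\eta_o/(\eta_i+\eta_o)^2$. Hence $\langle\tau\rangle=\tau_*/3$.

At zero bias $\eta_i=\eta_o$, and for $0<E<V_0$ we obtain

$$N\sim\frac{d\sqrt{V_0|\beta|}}K\Big[1+\frac{V_0}{V_0-E}\sinh^2\big(b\sqrt{V_0-E}\big)\Big]^{1/2}.$$

The coefficient grows exponentially with barrier width, while the mean transmission stays at $1/3$.

### C. Fully nonlinear structure

For $\alpha,\beta<0$ and $\alpha\ne\beta$, there are three touching layers. No energy is excluded, and $\nu=3$:

$$N\sim\frac{b^2d\,(k_0V_0)^{3/2}}{K^3}\,|\Omega|\,|\alpha|\,|\beta|^{1/2}.$$

Here $\Omega$ is defined by (5) and the requirement that $y_2/y_1$ and $y_2/y_3$ both lie between $1$ and $(\alpha/\beta)^{1/4}$.

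If $\alpha=\beta$, the structure is a single layer and $\nu=1$. Jumps of the linear potential within a layer leave the exponent unchanged, whereas any mismatch between the two couplings raises it from one to three.

### D. Superlattices

For $m$ nonlinear layers separated by spacers, $w_j=2^{\min(j-1,m-j)}$. Thus

$$\nu=\begin{cases}2^{m/2+1}-2,&m\text{ even},\\ 3\cdot2^{(m-1)/2}-2,&m\text{ odd}.\end{cases}$$

The rapid growth has a simple origin. A wave of amplitude $B$ has slopes of order $B^2$, and a spacer converts slope into amplitude. The available range of amplitudes is therefore squared at each step toward the middle of the stack.

For even $m\ge4$, the central spacer is of type (e) and imposes no condition. The inequalities of type (b) are invariant under $y_j\mapsto a^{w_j}y_j$. Integrating over $y_2,\dots,y_{m/2}$ therefore gives a constant times $y_1^{\nu/2-1}$. The other half gives a constant times $y_m^{\nu/2-1}$. The joint density on (17) is thus proportional to $(TY)^{\nu/2-1}$, and integration over $Y$ gives

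$$P_m(\tau)\propto\tau^{\nu/4-1}\Big[(1+\sqrt{1-\tau})^{\nu/2}-(1-\sqrt{1-\tau})^{\nu/2}\Big],\qquad 0<\tau<1. \tag{18}$$

Energy, bias, widths, couplings and linear potential have all disappeared. In particular, (18) holds for every realization of the disorder that satisfies (3).

In polar coordinates, the moments of (17) are beta integrals:

$$\int T^aY^{a'}dT\,dY=\frac{2^{a+a'+1}}{a+a'+2}\,\mathrm B\Big(\frac{a+1}2,\frac{a+2a'+3}2\Big).$$

It follows that

$$\langle\tau\rangle=\frac{3\nu^2}{4(\nu+1)(\nu+2)}.$$

For four layers, the mean transmission is $27/56$.

On the closed half-disc, $TY$ has a unique maximum, at $(\sqrt3/2,3/2)$. The density $(TY)^{\nu/2-1}$ concentrates there as $\nu\to\infty$. Hence, if first $A\to\infty$ and then $m\to\infty$ through even values, the fraction of states with $|\tau-3/4|>\epsilon$ tends to zero for every $\epsilon>0$.

## IV. Conclusions

We have obtained the leading asymptotics of the fixed-input problem for attractive layered media, including the constant and the distribution of the states. The three devices of Ref. [7] are distinguished by three different integer exponents. That work also suggested that nonlinearity could make superlattice transport robust against imperfections. Equation (18) gives a precise result in this direction: at large input, the transmission distribution of an even stack does not depend on its disorder.

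The theorem concerns the stationary cubic equation at fixed structure and energy. It gives no convergence rate, and we do not claim that it is accurate at the weak couplings studied in Ref. [7]. It also does not say which states are stable or which one an experiment selects. A measured current-voltage curve depends on those dynamical questions, which remain open.

## Appendix: Repulsive barriers

Positive couplings were set aside in Ref. [7] because the backward integration can diverge. They nevertheless allow scattering states, and they can make $N(A)$ infinite. The hypothesis $g\ge0$ therefore cannot be dropped.

**Proposition 3.** *Consider the unbiased symmetric DBS with $\tilde\alpha>0>\tilde\beta$ and $0<E<V_0$. There is a finite $s_*>0$ such that $N(A)=\infty$ for every $A\ge s_*$.*

*Proof.* Put $k=\sqrt E$, $u(0)=s$ and $u'(0)=iks$. In the barriers, (2) gives $\rho''\ge2V_0\tilde\alpha\rho^2$. Since $\rho'(0)=0$, the density increases in the first barrier, and for large $s$ it blows up there. Let $s_*$ be the least positive $s$ for which the solution fails to reach $x=b$. As $s\uparrow s_*$, we have $\rho(b)\to\infty$. Otherwise a uniformly bounded sequence of solutions would continue the limiting one to $b$.

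In the well, the conserved quantity $\kappa+E\rho+g\rho^2/2$ then diverges, while $J$ stays bounded. The density is periodic and nonconstant, and after rescaling its orbit approaches (9). Its maximum therefore diverges and its period tends to zero. By continuity, there is one sequence $s\uparrow s_*$ for which $\rho$ has a maximum at $L/2$, and another for which it reaches its maximum at $L-b$.

On the first sequence, reflection symmetry of (2) gives $\rho(L)=s^2$ and $\sigma(L)=0$. Hence $I(s)=ks^2<kA^2$. On the second, $\rho$ increases across the last barrier, and $I\ge k\rho(L)/4\to\infty$. Here we set $I=\infty$ if the solution blows up.

With this convention, $I$ is continuous from $(0,s_*)$ to $(0,\infty]$. Indeed, if $I$ is bounded along a sequence converging in $(0,s_*)$, then $\rho(L-b)$ and $\rho(L)$ are bounded. Convexity bounds $\rho$ between these points, so the limiting solution does not blow up. The intermediate value theorem now gives infinitely many roots of $I(s)=kA^2$. ∎
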